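# Exclusive heavy vector meson production at order $\alpha_s v^2$ in the dipole picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mixed QCD and relativistic correction, of relative order $\alpha_s v^2$, to forward exclusive production of an $S$-wave heavy vector meson in the dipole picture. The result covers longitudinal and transverse photons of any virtuality and includes multiple scattering off the target. All ultraviolet and infrared divergences cancel, and the rapidity logarithm is absorbed by the Balitsky–Kovchegov equation. The same meson wave function reproduces the known $\alpha_s v^2$ correction to the leptonic width. We also correct the sign of one term in the published longitudinal amplitude at order $\alpha_s v^0$.

## I. Introduction

Exclusive $J/\psi$ production is one of the most direct probes of gluons at small $x$ [1]. The charm mass keeps the process perturbative down to $Q^2=0$, but it is low enough that both the coupling $\alpha_s$ and the squared quark velocity $v^2$ are sizeable.

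Mäntysaari and Penttala calculated the next-to-leading order (NLO) amplitude in the dipole picture for longitudinal [2] and transverse [3] polarization. They combined the one-loop photon wave functions of Beuf, Lappi and Paatelainen [4,5] with the nonrelativistic meson wave function of Escobedo and Lappi [6], and added the tree-level relativistic correction of Ref. [7]. To our knowledge this accuracy, $\mathcal O(\alpha_s v^0,\alpha_s^0v^2)$, is still the best available in the dipole picture. Both corrections are large for the $J/\psi$, which makes the mixed term a natural next step.

In collinear factorization the $\alpha_s$ and $v^2$ corrections are also known separately [8,9]. Nefedov has resummed the high-energy logarithms at order $v^2$ [10], and Ref. [11] gives a one-loop description in terms of a distribution amplitude. At order $\alpha_s v^2$, however, Chen and Chen found infrared poles that neither the parton distributions nor the nonrelativistic QCD (NRQCD) matrix elements absorb [12]. It is therefore not obvious that a finite coefficient exists at this order.

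In this Letter we show that it does exist in the dipole picture, and we calculate it for both polarizations. The main result is Eq. (18). We use NRQCD matching [13] and the threshold expansion [14], following the logic applied to the leptonic width in Refs. [15–17]. The diagrams are massive analogues of those in diffractive dijet production [18].

## II. Exclusive scattering at high energy

At vanishing momentum transfer, the amplitude is the overlap of the photon and meson wave functions weighted by the scattering amplitude of each Fock state. We denote the quark, antiquark and gluon positions by $\mathbf x_0,\mathbf x_1,\mathbf x_2$, and write $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$, $\mathbf r=\mathbf x_{01}$ and $r=|\mathbf r|$. The impact parameter is $\mathbf b$. The $q\bar q$ and $q\bar qg$ amplitudes are

$$
N_{01}=1-S_{01},\qquad N_{012}=N_{01}+\frac{N_c}{2C_F}\,(S_{01}-S_{02}S_{12}). \tag{1}
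$$

Here $S_{ij}$ is the dipole operator, and the real part of the target average is understood. We assume only that these amplitudes are bounded and Hölder continuous.

Throughout, $m$ is the pole mass, $a=\alpha_sC_F/(2\pi)$, and $\bar z=1-z$ for any momentum fraction. Spin wave functions are $2\times2$ matrices, and $\operatorname{tr}$ denotes half the trace.

We use two-component light-front perturbation theory [19]. A fermion line with momentum $(z,\mathbf k)$ carries the matrix $u=(\hat k+m\sigma^3)/z$, where $\hat k=k^i\sigma^i$. An antiquark is a line with reversed momentum. The vector current is

$$
J^+=2,\qquad J^i=u_{\rm out}\sigma^i+\sigma^iu_{\rm in},\qquad J^-=2u_{\rm out}u_{\rm in}. \tag{2}
$$

Up to a constant, the leading-order photon wave function is then $\Psi(z,\mathbf r)=\Gamma(z,-i\nabla)K_0(\kappa_zr)$, with $\kappa_z^2=z\bar zQ^2+m^2$ and

$$
\Gamma_L=4z\bar z,\qquad 
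\Gamma_T=\sigma^3\sigma^j+\frac{(1-2z)k^j+C^j(\mathbf k)}{m},\qquad C^j(\mathbf k)=\tfrac12[\hat k,\sigma^j]. \tag{3}
$$

Transverse amplitudes are averaged over the polarization $j=1,2$ shared by the photon and the meson.

As in Refs. [2,3], we assume NRQCD factorization. Through order $v^2$, both the production amplitude and the decay constant are combinations of the matrix elements of $\psi^\dagger\boldsymbol\sigma\chi$ and $\psi^\dagger\boldsymbol\sigma(-\frac i2\overleftrightarrow{\mathbf D})^2\chi$. The ratio of these matrix elements is $m^2\langle v^2\rangle$, and the meson mass is $M_V=2m+m\langle v^2\rangle$ at this order [20].

The short-distance coefficients are found by replacing the meson with a free ${}^3S_1$ pair of rest-frame momentum $\vec p=(\mathbf p,p_z)$. Its quark has the momentum fraction $y$, where

$$
y=\frac{1+s}{2},\qquad s=\frac{p_z}{E},\qquad M^2=4E^2=\frac{\mathbf p^2+m^2}{y\bar y},\qquad v^2=\frac{\vec p^{\,2}}{m^2}. \tag{4}
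$$

From here on $\chi$ denotes the spin matrix of the pair. Appendix A2 shows that we may use

$$
\chi_L=1,\qquad \chi_T=\Big(1-\frac{v^2}{6}\Big)\Big[\sigma^3\sigma^j+\frac{C^j(\mathbf p)}{m}\Big]. \tag{5}
$$

Let $F^{(0)}+aF^{(1)}$ be the amplitude to produce the pair, with

$$
F^{(0)}=\int d^2\mathbf r\,d^2\mathbf b\;e^{-i\mathbf p\cdot\mathbf r}\operatorname{tr}[\chi^\dagger\Psi(y,\mathbf r)]\,N_{01}.
$$

Let $1+a\Delta$ be the amplitude for $J^+$ to create the longitudinal pair, relative to tree level. Dividing by the decay constant gives, for $\lambda=L,T$,

$$
-i\mathcal A^\lambda=\mathcal C_\lambda\,\Big\langle F^{(0)}+a\big(F^{(1)}-\Delta F^{(0)}\big)\Big\rangle_\Omega^{\rm hard}\Big|_{v^2\to\langle v^2\rangle}, \tag{6}
$$

$$
\mathcal C_L=-Q\sqrt{\frac{3M_V\,\Gamma(V\to e^+e^-)}{16\pi^2\alpha_{\rm em}}},\qquad \mathcal C_T=\frac{2m}{Q}\,\mathcal C_L .
$$

The average is over the direction of $\vec p$. The hard part is the part analytic in $\vec p$, and the remainder belongs to the NRQCD matrix elements [14]. The hard part of $\Delta$ has no term linear in $\vec p$, so placing it inside the average changes nothing before order $v^4$.

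## III. Vector meson production at next-to-leading order

We work in $2-2\epsilon$ transverse dimensions and require gluon momentum fractions to exceed a cutoff $\alpha$. We abbreviate

$$
\Lambda=\frac1\epsilon-\gamma_E+\ln\frac{4\pi\mu^2}{m^2},\quad L_r=\ln\frac{mr}{2}+\gamma_E,\quad \ell_0=\ln\frac\alpha y,\quad \ell_1=\ln\frac{\alpha}{\bar y},\quad \ell=\ell_0+\ell_1 .
$$

There are four contributions to $F^{(1)}$, which we first write without expanding in $\vec p$.

The first is the loop in the photon wave function. For both polarizations it has the form [4,5]

$$
\Psi^{(1)}=\Big[\big(\ell+\tfrac32\big)(\Lambda+2L_r)+\tfrac12\Big]\Psi+\mathcal W, \tag{7}
$$

where $\mathcal W$ is finite and independent of $\alpha$ (Appendix A1).

The second is the renormalization of the outgoing quarks. Equation (28) of Ref. [6], with the cutoffs $\alpha/y$ and $\alpha/\bar y$, gives

$$
\frac{\delta Z_q+\delta Z_{\bar q}}{2a}=\big(\ell+\tfrac32\big)\Lambda-\ell_0^2-\ell_1^2-\ell+2 . \tag{8}
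$$

In the third, "real" contribution, a gluon crosses the target and is then absorbed. If the quark absorbs a gluon with momentum fraction $y\xi$, the contribution is

$$
\frac1{2\pi}\int_{\alpha/y}^1\frac{d\xi}{\xi}\int d^2\mathbf r\,d^2\mathbf b\,d^2\mathbf x_{20}\;e^{-i\mathbf p\cdot\mathbf R}\operatorname{tr}[\chi^\dagger\Upsilon]\,N_{012},\qquad \mathbf R=\mathbf r+\xi\mathbf x_{20}. \tag{9}
$$

The matrix $\Upsilon$ is given in Eq. (A4). By charge conjugation, absorption by the antiquark gives the same result after the angular average.

Equation (9) is ultraviolet divergent because $\Upsilon\to2(1+\bar\xi^2)\Psi/\mathbf x_{20}^2$ as $\mathbf x_{20}\to0$. Following Ref. [21], we subtract this limit of the integrand, multiplied by $\exp[-\mathbf x_{20}^2/(r^2e^{\gamma_E})]$. In $2-2\epsilon$ dimensions the subtracted term equals the leading-order integrand times $\int\frac{d\xi}{\xi}(1+\bar\xi^2-\epsilon\xi^2)(\Lambda+2L_r)$. Adding it back for both quarks gives the factor

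$$
-2\big(\ell+\tfrac32\big)(\Lambda+2L_r)-1 . \tag{10}
$$

The poles cancel between Eqs. (7), (8) and (10). Apart from $\mathcal W$, their sum multiplies the leading-order integrand by

$$
\tfrac32-3L_r-(1+2L_r)\ell-\ell_0^2-\ell_1^2 . \tag{11}
$$

The fourth contribution is gluon exchange after the target. When the quark crosses the target with a fraction $z=y\bar\xi<y$, it equals $\int d^2\mathbf r\,d^2\mathbf b\,N_{01}\int_{\alpha/y}^1d\xi\,X$, where

$$
X=\bar\xi\int\frac{d^2\mathbf k}{\pi}\,\frac{e^{-i\mathbf k\cdot\mathbf r}}{D_1}\operatorname{tr}\Big[\Big(\frac\chi\xi+\frac{y\,n}{D_2}\Big)^{\!\dagger}\Psi(z,\mathbf r)\Big], \tag{12}
$$

$$
D_1=(\mathbf k-\bar\xi\mathbf p)^2+\xi^2m^2,\qquad D_2=\mathbf k^2+m^2-z\bar zM^2 .
$$

The matrix $n$ is derived in Appendix A2. The region $z>y$ follows from $\vec p\to-\vec p$.

The only part of $F^{(1)}$ that is not analytic in $\vec p$ comes from Eq. (12). We show in Appendix A3 that its hard part is obtained by expanding in $\vec p$ at fixed $\alpha$ and discarding inverse powers of $\alpha$.

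## IV. Relativistic corrections

The angular average removes odd terms and replaces $s^2\to v^2/3$ and $p^ip^k\to m^2v^2\delta^{ik}/3$. For any matrix function $O(y)$ we therefore have

$$
\big\langle e^{-i\mathbf p\cdot\mathbf R}\operatorname{tr}[\chi^\dagger O]\big\rangle_\Omega=\mathcal P_0[O;\mathbf R]+v^2\,\mathcal P_2[O;\mathbf R],
$$

$$
\begin{aligned}
\mathcal P_0&=\operatorname{tr}[\chi_0^\dagger O],\\
\mathcal P_2&=\Big(\frac{\partial_y^2}{24}-\frac{m^2\mathbf R^2+\delta_{\lambda T}}{6}\Big)\operatorname{tr}[\chi_0^\dagger O]+\delta_{\lambda T}\,\frac{im}{3}\operatorname{tr}[C^j(\mathbf R)\,O].
\end{aligned} \tag{13}
$$

Both are evaluated at $y=\frac12$, and $\chi_0$ is $\chi$ at $\vec p=0$. With $\zeta=r\sqrt{Q^2/4+m^2}$, the tree-level kernels $\Phi_n=\mathcal P_n[\Psi;\mathbf r]$ are

$$
\begin{aligned}
\Phi_0&=K_0(\zeta),\\
\Phi_2&=-\frac16\Big[(2+m^2r^2)K_0(\zeta)-\frac{Q^2r^2}{4\zeta}K_1(\zeta)\Big]+\frac{\delta_{\lambda T}}{6}\big[K_0(\zeta)+\zeta K_1(\zeta)\big].
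\end{aligned} \tag{14}
$$

The exchange integrand becomes $X_0+sX_1+v^2X_2$, with the $X_n$ given in Eqs. (A12) and (A13). The term linear in $s$ must be kept because the lower limit $\alpha/y$ depends on $s$. The parts of $X_n$ that are not integrable at $\xi=0$ are

$$
\begin{aligned}
X_0^{\rm s}&=\Phi_0U,\qquad U=\frac1{\xi^2}-\frac{1+2L_r+2\ln\xi}{\xi},\\
X_1^{\rm s}&=\Phi_0\Big(\frac1{\xi^3}-\frac1{\xi^2}\Big)-\frac{\beta_\lambda}{4\xi},\\
X_2^{\rm s}&=\Phi_2U+\Phi_0\Big(\frac{2}{3\xi^4}-\frac{2}{3\xi^3}+\frac{c_\lambda}{\xi^2}-\frac{4}{3\xi}\Big).
\end{aligned} \tag{15}
$$

Here $c_L=\frac13$, $c_T=\frac12$ and

$$
\beta_\lambda=m^2r^2K_0(\zeta)+\frac{Q^2r^2}{2\zeta}K_1(\zeta)+\delta_{\lambda T}\big[4K_0(\zeta)-\zeta K_1(\zeta)\big].
$$

We integrate over $\xi$ and add the region $z>y$. All that survives of $X_1$ is $s\beta_\lambda(\ell_0-\ell_1)/4$, which averages to $-v^2\beta_\lambda/6$. The hard exchange kernel is thus

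$$
\begin{aligned}
&\sum_{n=0,2}v^n\Big\{2\int_0^1d\xi\,(X_n-X_n^{\rm s})+\Phi_n\big\langle(1+2L_r)\ell+\ell_0^2+\ell_1^2-2\big\rangle_\Omega\Big\}\\
&\qquad+v^2\Big\{\Phi_0\Big[\frac83\ln2\alpha+\frac29-2c_\lambda\Big]-\frac{\beta_\lambda}{6}\Big\}.
\end{aligned} \tag{16}
$$

For the local current, the same calculation gives (Appendix A3)

$$
\langle\Delta\rangle_\Omega^{\rm hard}=-4+v^2\Big(\frac83\ln2\alpha+\frac29\Big). \tag{17}
$$

The cutoff dependence in the first line of Eq. (16) cancels against Eq. (11). That in the second line cancels against Eq. (17).

The cutoff now appears only in the real term, where we set $\alpha=z_{\min}$, the smallest gluon fraction allowed by the kinematics [2]. We move the lower limits $z_{\min}/y$ and $z_{\min}/\bar y$ to $2z_{\min}$. This produces the $\xi=0$ integrand times $\frac12\ln(4y\bar y)$, which averages to $-v^2/6$.

Collecting all terms, the amplitude through order $\alpha_sv^2$ is

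$$
\boxed{\begin{aligned}
-i\mathcal A^\lambda=\mathcal C_\lambda\int d^2\mathbf r\,d^2\mathbf b\,\bigg\{&\sum_{n=0,2}\langle v^n\rangle\Big[(\Phi_n+a\,\mathcal K_n)N_{01}+a\int_{2z_{\min}}^1\frac{d\xi}{\xi}\,\mathcal R_n(\xi)\Big]\\
&-\frac a6\langle v^2\rangle\,\mathcal R_0(0)\bigg\},
\end{aligned}} \tag{18}
$$

where $\langle v^0\rangle=1$ and

$$
\begin{aligned}
\mathcal K_n={}&2\int_0^1d\xi\,(X_n-X_n^{\rm s})+\Big(\frac72-3L_r\Big)\Phi_n+\mathcal P_n[\mathcal W;\mathbf r]\\
&-\delta_{n2}\Big(2c_\lambda\Phi_0+\frac{\beta_\lambda}{6}\Big),
\end{aligned} \tag{19}
$$

$$
\mathcal R_n(\xi)=\frac1\pi\int d^2\mathbf x_{20}\bigg\{\mathcal P_n[\Upsilon;\mathbf R]\,N_{012}-2(1+\bar\xi^2)\,\Phi_n\frac{e^{-\mathbf x_{20}^2/(r^2e^{\gamma_E})}}{\mathbf x_{20}^2}N_{01}\bigg\}. \tag{20}
$$

The $y$ derivatives of $\Upsilon$ are taken at fixed $\xi$ and fixed $\mathbf x_i$. All the integrals converge (Appendices A1 and A3). The new contributions are $\mathcal K_2$, $\mathcal R_2$ and the last term of Eq. (18).

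### Evolution equation and rapidities

At $\xi=0$, Eq. (A4) gives

$$
\Upsilon=4\Psi\Big[\frac1{\mathbf x_{20}^2}-\frac{\mathbf x_{20}\cdot\mathbf x_{21}}{\mathbf x_{20}^2\mathbf x_{21}^2}\Big].
$$

We symmetrize Eq. (20) in $\mathbf x_0\leftrightarrow\mathbf x_1$ under the integrals. The sum of the two Gaussian terms can then be replaced by $r^2/(\mathbf x_{20}^2\mathbf x_{21}^2)$, since with a short-distance cutoff $\rho_0$ both integrate to $2\pi\ln(r^2/\rho_0^2)$. Using Eq. (1),

$$
a\,\mathcal R_n(0)\to\Phi_n\,\frac{\alpha_sN_c}{2\pi^2}\int d^2\mathbf x_2\,\frac{r^2}{\mathbf x_{20}^2\mathbf x_{21}^2}(S_{01}-S_{02}S_{12})=\Phi_n\,\partial_YN_{01}. \tag{21}
$$

The last equality is the Balitsky–Kovchegov (BK) equation [22].

The logarithm of $z_{\min}$ is therefore absorbed at both orders in $v$ by evolving the target from its initial rapidity $Y_0$ to $Y_{\rm dip}=Y_0+\ln(1/2z_{\min})$. What remains of the real term is $\int_0^1\frac{d\xi}{\xi}[\mathcal R_n(\xi)-\mathcal R_n(0)]$, which is finite. The last term of Eq. (18) amounts to the shift $Y_{\rm dip}\to Y_{\rm dip}-\langle v^2\rangle/6$.

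## V. Comparison with known results

**Order $\alpha_s^0v^2$.** The longitudinal $\Phi_2$ is the relativistic kernel of Ref. [2]. For a transverse photon at $Q=0$, restoring the normalization factor $1-v^2/6$ of Appendix A2 gives

$$
\frac{\int d^2\mathbf r\,(1-e^{i\mathbf q\cdot\mathbf r})(\Phi_2-\Phi_0/6)}{\int d^2\mathbf r\,(1-e^{i\mathbf q\cdot\mathbf r})\,\Phi_0}=-\frac{7m^4+5m^2\mathbf q^2+2\mathbf q^4}{3(m^2+\mathbf q^2)^2}.
$$

This agrees with Eqs. (37) and (38) of Ref. [10].

**Order $\alpha_sv^0$.** With $\xi=1-2z_0$, the longitudinal $\mathcal K_0$ is the virtual kernel of Ref. [2], including its constant terms. With $y=\frac12$ and $\xi=2z_2$, Eqs. (20) and (A5) give the real kernel of that paper, except that the term proportional to $z_2^3K_0$ has the opposite sign.

Positivity fixes this sign. In the limit $\omega\to0$ of Eq. (A2), the part of $\Upsilon$ in which the same quark emits and absorbs the gluon must reduce to $\Psi$ times the modulus squared of the $q\to qg$ wave function. Its helicity-flip and non-flip terms must then have the same sign. They do in Eq. (A5), but not in the expression printed in Ref. [2].

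**Order $\alpha_sv^2$.** The leptonic width tests the method at the new order. To convert Eq. (17) to dimensional regularization, we add the gluons with $k^+=k^0+k^3<2m\alpha$ in the rest frame of the pair. They couple through the dipole current with relative velocity $2v$. The polarization sum averages to $(2-2\epsilon)/(3-2\epsilon)\simeq\frac23(1-\epsilon/3)$, so in the $\overline{\rm MS}$ convention they contribute

$$
-\frac83v^2\Big(1-\frac\epsilon3\Big)\int_0^{2m\alpha}\frac{dk^+}{k^+}\Big(\frac{\mu}{k^+}\Big)^{2\epsilon}=v^2\Big(\frac{4}{3\epsilon}-\frac83\ln\frac{2m\alpha}{\mu}-\frac49\Big).
$$

After the pole is subtracted, Eq. (17) becomes

$$
-4+v^2\Big(\frac83\ln\frac\mu m-\frac29\Big). \tag{22}
$$

The known matching coefficients of the vector current are $c_v=1-4a$ and $d_v=1-a[16\ln(\mu/m)+\frac83]$ [15,17]. The $\mathcal O(a)$ coefficient of $(c_v-d_vv^2/6)/(1-v^2/6)$ is exactly Eq. (22).

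**Collinear factorization.** The finiteness of Eq. (18) does not contradict Ref. [12]. With skewness $\xi_s$, the gluon-channel pole found there is proportional to

$$
\frac{x^2+\xi_s^2}{(x^2-\xi_s^2)^2}=-\partial_x\frac{x}{x^2-\xi_s^2}.
$$

It integrates to zero against the $x$-independent gluon distribution that an unevolved shockwave represents. The quark channel is absent in the eikonal approximation.

## VI. Conclusions

We have extended exclusive heavy vector meson production in the dipole picture from $\mathcal O(\alpha_sv^0,\alpha_s^0v^2)$ to $\mathcal O(\alpha_sv^2)$, for both polarizations and including photoproduction. The amplitude (18) is finite and consistent with BK evolution. It needs no nonperturbative input beyond the target amplitudes, the leptonic width and $\langle v^2\rangle$.

The calculation confirms the consistency of NRQCD factorization in a shockwave background at one loop and order $v^2$. It does not establish factorization at higher orders, where the mechanism of Ref. [12] may reappear. We have not evaluated the amplitude numerically, so the size of the correction for fitted dipole amplitudes remains to be determined.

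## Appendix A: Full expressions

### 1. Photon wave function and the real contribution

The leading-order wave functions can be written as

$$
\Psi_L=f_L,\qquad \Psi_T=\sigma^3\sigma^jf_g+\frac{i\,[(1-2z)r^j+C^j(\mathbf r)]}{mr^2}\,f_h,
$$

with $f_L=4z\bar zK_0(\kappa_zr)$, $f_g=K_0(\kappa_zr)$ and $f_h=\kappa_zrK_1(\kappa_zr)$. The finite loop term $\mathcal W$ is obtained by the replacements

$$
f_L\to4z\bar z\Big\{\Big[\ln^2\frac{z}{\bar z}-\frac{\pi^2}{3}+\frac52+\Omega_{\mathcal V}+L\Big]K_0(\kappa_zr)+\tilde{\mathcal I}_{\mathcal V}\Big\},\qquad f_g\to f^T_{\mathcal{VMS}},\qquad f_h\to r\,f^T_{\mathcal V}.
$$

The functions $\Omega_{\mathcal V}$, $L$ and $\tilde{\mathcal I}_{\mathcal V}$ are those of Ref. [4], collected in the appendix of Ref. [2]. The functions $f^T$ are defined in Eq. (17) of the arXiv version of Ref. [5]. That paper has two further structures, one proportional to the unit matrix and one symmetric and traceless in the transverse indices. Both are annihilated by $\mathcal P_0$ and $\mathcal P_2$.

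Consider next a parton with fraction $x$ that emits a gluon with fraction $x\xi$, relative momentum $\mathbf l$ and polarization $i$. By Eq. (2), the vertex is $gt^a/(x\xi\bar\xi\sqrt{x\xi})$ times $V^i_\xi$ for a quark or $-\bar V^i_\xi$ for an antiquark, where

$$
V_\xi^i=2\bar\xi l^i+\xi\hat l\sigma^i-m\xi^2\sigma^3\sigma^i,\qquad 
\bar V_\xi^i=2\bar\xi l^i+\xi\sigma^i\hat l-m\xi^2\sigma^3\sigma^i . \tag{A1}
$$

These act from the left and from the right, respectively. The three-particle energy denominator is

$$
M_{q\bar qg}^2+Q^2=\frac{\mathbf l^2+\xi^2m^2+\omega(\mathbf k^2+\kappa_x^2)}{x\xi\bar\xi},\qquad\omega=\frac{\xi\bar\xi}{\bar x}.
$$

The two energy denominators have the Fourier transform

$$
\begin{aligned}
G(x,\xi;\mathbf R,\boldsymbol\rho)&=\int\frac{d^2\mathbf k\,d^2\mathbf l}{(2\pi)^2}\frac{e^{i\mathbf k\cdot\mathbf R+i\mathbf l\cdot\boldsymbol\rho}}{(\mathbf k^2+\kappa_x^2)[\mathbf l^2+\xi^2m^2+\omega(\mathbf k^2+\kappa_x^2)]}\\
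&=\frac14\int_0^\infty\frac{du}{u}\,e^{-u\kappa_x^2-\mathbf R^2/4u}\int_0^{u/\omega}\frac{dt}{t}\,e^{-t\xi^2m^2-\boldsymbol\rho^2/4t}.
\end{aligned} \tag{A2}
$$

Define $z_0=y\bar\xi$, $\eta=y\xi/\bar z_0$ and

$$
G_q=G(y,\xi;\mathbf r+\xi\mathbf x_{20},\mathbf x_{20}),\qquad G_{\bar q}=G(\bar z_0,\eta;\mathbf r-\eta\mathbf x_{21},\mathbf x_{21}).
$$

The photon $q\bar qg$ wave function of Refs. [4,5] is then $-gt^a\Theta^i/(2\pi\sqrt{y\xi})$, with

$$
\begin{aligned}
\Theta^i={}&\Big[V^i_\xi\,\Gamma(y,\mathbf k)+\delta_{\lambda T}\frac{\xi\bar\xi}{m}\sigma^i\sigma^j(\mathbf k^2+\kappa_y^2)\Big]G_q\\
&-\Big[\Gamma(z_0,\mathbf k)\,\bar V^i_\eta+\delta_{\lambda T}\frac{\eta\bar\eta}{m}\sigma^j\sigma^i(\mathbf k^2+\kappa_{z_0}^2)\Big]G_{\bar q}.
\end{aligned} \tag{A3}
$$

Here $\mathbf k$ and $\mathbf l$ stand for $-i\nabla$ acting on the third and fourth arguments of $G$. The $\delta_{\lambda T}$ terms are the instantaneous quark exchanges, which follow from replacing $\mathbf k\to\mathbf k-g\mathbf A$ in $J^j$.

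The $q\bar qg$ wave function of the outgoing pair, with the gluon attached to the quark, has the same form with $\Theta^i\to e^{i\mathbf p\cdot\mathbf R}(V_\xi^iK)\chi$ and $K=K_0(\xi m|\mathbf x_{20}|)$. The overlap of the two is Eq. (9), with

$$
\Upsilon=(V_\xi^iK)^\dagger\,\Theta^i . \tag{A4}
$$

For a longitudinal photon the trace is

$$
\operatorname{tr}\Upsilon=2\nabla K\cdot\big[(1+\bar\xi^2)\nabla_\rho\mathcal G_q-(2-\xi-\eta)\nabla_\rho\mathcal G_{\bar q}\big]+2m^2\xi^2K\big[\xi^2\mathcal G_q-\eta^2\mathcal G_{\bar q}\big], \tag{A5}
$$

where $\mathcal G_q=4y\bar yG_q$ and $\mathcal G_{\bar q}=4z_0\bar z_0G_{\bar q}$.

The convergence of Eq. (20) follows from Eq. (A2):

* At large distances, the bound $t<u/\omega$ makes $G$ and its derivatives fall exponentially in $\sqrt{\mathbf R^2+\omega\boldsymbol\rho^2}$. The extra powers of distance in $\mathcal P_2$ are therefore harmless.
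* At $\boldsymbol\rho\to0$, $G$ equals $K_0(\kappa_x|\mathbf R|)K_0(\xi m|\boldsymbol\rho|)$ plus a function smooth in $\boldsymbol\rho$. The only nonintegrable singularity is the one subtracted in Eq. (20).
* When all three partons approach each other, $\Upsilon$ grows at most as the inverse third power of the distance, which is integrable in four dimensions. The $y$ derivatives do not change this power.
* As $\xi\to0$, the gluon can reach $|\mathbf x_{20}|\sim1/(m\sqrt\xi)$. Both terms of Eq. (A3) then have $\omega=(\xi/\bar y)[1+\mathcal O(\xi)]$, and their third arguments differ by at most $\mathcal O(\sqrt\xi)$. Their $1/|\mathbf x_{20}|$ tails cancel to this accuracy, and the mass and instantaneous terms are suppressed at least as strongly.

The last cancellation holds identically in $y$, so it survives the derivatives in $\mathcal P_2$. After integration over $\mathbf r$ we thus have $\mathcal R_n(\xi)-\mathcal R_n(0)=\mathcal O(\sqrt\xi)$, up to logarithms.

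### 2. Vector meson wave function

In the rest frame of the pair, $\bar u\gamma^0v=0$ and

$$
\bar u\gamma^bv=M\Big[\delta^{bc}-\frac{p^bp^c}{E(E+m)}\Big]\chi^c,
$$

where $\chi^c$ is the normalized triplet state polarized along the axis $c=1,2,3$. Equation (2) gives the left-hand side as $M\mathcal B^b/(2\sqrt{y\bar y})$, with $\mathcal B^3=4y\bar y$ and $\mathcal B^j=(m/E)\Gamma_T(y,\mathbf p)$.

A covariantly normalized pair has a light-front wave function proportional to $\sqrt{y\bar y}\,\chi^b$. Inverting the relation above,

$$
2\sqrt{y\bar y}\,\chi^b=\mathcal B^b+\frac{p^b\,\vec p\cdot\vec{\mathcal B}}{m(E+m)} .
$$

In the hard part, the second-order terms multiply the amplitude at $\vec p=0$, so we may replace them by their angular averages. This gives $1-v^2/6$ for $b=3$ and $(1-v^2/3)\sigma^3\sigma^j+C^j(\mathbf p)/m$ for $b=j$. The factor $1-v^2/6$ also appears in the decay constant, and dividing by it yields Eq. (5).

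We turn to gluon exchange, $(y,\mathbf p)\to(z,\mathbf k)$ with $z<y$. The transverse and instantaneous exchanges add up to the light-cone gauge propagator, evaluated at the momentum transfer of the quark line. The square of this momentum is $t=-D_1/\bar\xi$.

The quark current is conserved. The divergence of the antiquark current is proportional to $M_k^2-M^2=D_2/(z\bar z)$, where $M_k^2=(\mathbf k^2+m^2)/(z\bar z)$. The wave function is therefore

$$
\psi^{(1)}(z,\mathbf k)=\frac{2g^2C_F}{-t}\Big[\frac{n}{D_2-i0}+\frac{\chi}{y-z}\Big],\qquad n=\frac{z\bar z}{2}\,J_q^\mu\,\chi\,J_{\bar q\,\mu}. \tag{A6}
$$

Integrating with the measure $dz\,d^2\mathbf k/(16\pi^3)$ gives Eq. (12).

We set $m=1$ in the rest of the Appendix. Let $\hat K=\hat k+\sigma^3$, $\hat P=\hat p+\sigma^3$ and $T(O)=\sigma^iO\sigma^i$. Equation (2) gives

$$
\frac{2n}{z\bar z}=\frac{2\hat K\hat P\chi}{zy}+\frac{2\chi\hat P\hat K}{\bar z\bar y}+\frac{\hat KT(\chi)\hat K}{z\bar z}+\frac{T(\hat P\chi\hat P)}{y\bar y}+\frac{\hat KT(\chi\hat P)}{z\bar y}+\frac{T(\hat P\chi)\hat K}{y\bar z}. \tag{A7}
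$$

To evaluate this we use $T(1)=2$, $T(\sigma^3)=-2\sigma^3$ and $T(\sigma^i)=0$. We leave the factor $1-v^2/6$ in $\chi_T$ aside until Eq. (A13). The overlaps are

$$
\operatorname{tr}[n^\dagger\Psi_L]=n_Lf_L,\qquad \operatorname{tr}[n^\dagger\Psi_T]=n_gf_g+\frac{i\,\mathbf n_h\cdot\mathbf r}{2r^2}f_h .
$$

With $w=zy+\bar z\bar y$, the coefficients are

$$
\begin{aligned}
y\bar y\,n_L={}&y\bar y(D_2+2z\bar zM^2)+w\,\mathbf k\cdot\mathbf p+(1-2z)(1-2y),\\
y\bar y\,n_g={}&w\big(1+\tfrac12\mathbf p^2\big)+\big(\tfrac12+y\bar y\big)\mathbf k\cdot\mathbf p,\\
y\bar y\,\mathbf n_h={}&w\,[\mathbf k+(\mathbf k\cdot\mathbf p)\mathbf p]+(1-2z)(1-z-y)\big[(1+\mathbf p^2)\mathbf k-(\mathbf k\cdot\mathbf p)\mathbf p\big]\\
&+\big[y\bar y(D_2+2z\bar zM^2-2)-(1-2z)^2\big]\mathbf p .
\end{aligned} \tag{A8}
$$

### 3. The exchange contribution at order $\alpha_sv^2$

**Regulator independence.** Let $\vec q=(\mathbf k-\mathbf p,\,2(z-y))$. At $\vec q=0$ both currents are proportional to the unit matrix, and $n=(M^2-2)\chi$ for every $\chi$. The soft singularity of the exchange is thus proportional to $F^{(0)}$, with the same coefficient as in $\Delta$. The same is true of the self-energies. The combination $F^{(1)}-\Delta F^{(0)}$ has no soft divergence, so its hard part is the same with the cutoff $\alpha$ as in dimensional regularization.

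**Extraction of the hard part.** For $z>y$, the variable $t$ is replaced by the squared momentum transfer $t'$ of the antiquark. We have

$$
-t=\frac{(y\mathbf k-z\mathbf p)^2+(z-y)^2}{zy},
$$

and $-t'$ follows from $z\to\bar z$, $y\to\bar y$. Near $\vec q=0$, each is a smooth factor times a quadratic form in $\vec q$ that is positive definite uniformly in small $\vec p$. Since $t-t'=(z-y)(M_k^2-M^2)$,

$$
\frac{\theta(y-z)}{-t}+\frac{\theta(z-y)}{-t'}=-\frac12\Big(\frac1t+\frac1{t'}\Big)-\frac{|z-y|\,(M_k^2-M^2)}{2\,t\,t'} . \tag{A9}
$$

The last term cancels the denominator $D_2$, which is also absent from the second term of Eq. (A6). Derivatives with respect to $\vec p$ at fixed $\vec q$ do not make these two pieces more singular. They can therefore be Taylor expanded under the integral.

The remaining piece contains $D_2$ but no step function. We expand it in the two regions $q\sim1$ and $q\sim p$.

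In the region $q\sim p$, the $N$th term ($N\geq0$) is a ratio of polynomials, homogeneous of degree $N-4$ in $(\vec q,\vec p)$. It has parity $(-1)^N$ under $(\vec q,\vec p)\to-(\vec q,\vec p)$, and the domain $|z-y|>\alpha$ respects this reflection. Its integral has degree $N-1$, up to logarithms, and parity $(-1)^N$ in $\vec p$. After the angular average only even $N$ survive. These give odd powers of $|\vec p|$, which are the Coulomb terms of the NRQCD matrix elements.

By the same parity argument, the overlap of the two regions gives only odd powers of $\alpha$, with no constants or logarithms. The hard part is therefore the Taylor expansion at fixed $\alpha$ with the inverse powers removed. As a check, the $1/\alpha^2$ terms generated by $X_1^{\rm s}$ and $X_2^{\rm s}$ in Eq. (15) cancel.

**Expansion.** We define

$$
B_N=\int\frac{d^2\mathbf l}{\pi}\frac{e^{-i\mathbf l\cdot\mathbf r}}{(\mathbf l^2+\xi^2)^{N+1}}=\frac{2}{N!}\Big(\frac{r}{2\xi}\Big)^NK_N(\xi r).
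$$

These functions obey $\nabla B_N=-\mathbf rB_{N-1}/(2N)$ and $\xi^2B_3=\frac1{24}r^2B_1+\frac23B_2$. A Feynman parameter gives the only other integral needed:

$$
I=\int\frac{d^2\mathbf k}{\pi}\frac{e^{-i\mathbf k\cdot\mathbf r}}{D_1D_2}=\int_0^1dx\,e^{-i\bar x\bar\xi\,\mathbf p\cdot\mathbf r}\,\frac{rK_1(m_xr)}{m_x},\qquad m_x^2=\xi^2-x\xi\bar\xi(yM^2-2)-x^2\bar\xi^2\mathbf p^2 .
$$

Let $\simeq$ denote equality through second order, with the second-order terms averaged over angles. Using $yM^2-2\simeq2s+2v^2$, we find

$$
I\simeq B_1+2s\xi\bar\xi B_2-\tfrac i2\bar\xi\,(\mathbf p\cdot\mathbf r)B_1+\tfrac23v^2\bar\xi(2+\xi)B_2 . \tag{A10}
$$

A factor $\mathbf k$ in the numerator acts on $I$ as $i\nabla$. At $z=y\bar\xi$, Eq. (A8) becomes

$$
\begin{aligned}
y(n_L-D_2)&\simeq1-\xi^2+s(1-3\xi^2)+\mathbf k\cdot\mathbf p+\tfrac23v^2(2-3\xi^2),\\
y\,n_g&\simeq1+s\bar\xi+\tfrac32\mathbf k\cdot\mathbf p+\tfrac13v^2(3-2\xi),\\
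y(\mathbf n_h-D_2\mathbf p)&\simeq\big[1+\xi^2+s\bar\xi(1-3\xi)+\tfrac13v^2(5-8\xi+5\xi^2)\big]\mathbf k-3\xi^2\mathbf p .
\end{aligned} \tag{A11}
$$

The terms of Eq. (12) without the denominator $D_2$ equal $\bar\xi e^{-i\bar\xi\mathbf p\cdot\mathbf r}B_0$ times

$$
\Big(y+\frac1\xi\Big)f_L\quad(\lambda=L),\qquad\quad \frac{f_g}{\xi}+\Big(y+\frac1\xi\Big)\frac{i\,\mathbf p\cdot\mathbf r}{2r^2}f_h\quad(\lambda=T).
$$

Multiplying out and dropping terms odd in $\mathbf p$, the coefficient of $f_c(y\bar\xi,r)$ in $X$ is $H_0^c+sH_1^c+v^2H_2^c$, where

$$
\begin{aligned}
H_0^L&=\bar\xi\Big[\Big(\frac12+\frac1\xi\Big)B_0+(1-\xi^2)B_1\Big],\\
H_1^L&=\bar\xi\Big[\frac12B_0+(1-3\xi^2)B_1+2\xi\bar\xi(1-\xi^2)B_2\Big],\\
H_2^L&=\frac{\bar\xi}{3}\Big[-\frac{\bar\xi(2-\xi^2)}{4\xi}r^2B_0+(5-\xi-6\xi^2)B_1+4\bar\xi(1+\xi-\xi^2-2\xi^3)B_2\Big],\\[4pt]
H_0^g&=\bar\xi\Big[\frac{B_0}{\xi}+B_1\Big],\qquad H_1^g=\bar\xi^2\,[B_1+2\xi B_2],\\
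H_2^g&=\frac{\bar\xi}{6}\Big[-\frac{\bar\xi(4-\xi)}{4\xi}r^2B_0+(9-7\xi)B_1+4\bar\xi(2+2\xi-\xi^2)B_2\Big],\\[4pt]
H_0^h&=\frac{\bar\xi}{4}(1+\xi^2)B_0,\qquad H_1^h=\frac{\bar\xi^2}{4}\big[(1-3\xi)B_0+\xi(1+\xi^2)B_1\big],\\
H_2^h&=\frac{\bar\xi}{12}\Big[\Big(\frac2\xi+4-9\xi+5\xi^2\Big)B_0+\bar\xi(2+2\xi-5\xi^2+4\xi^3)B_1\Big].
\end{aligned} \tag{A12}
$$

The mass is restored by $r\to mr$. The kernels $H_0^L$ and $H_0^g$ agree with the nonrelativistic wave functions used in Refs. [2,3].

Finally we expand $f_c$ about $z=\bar\xi/2$, denoting $z$ derivatives by primes:

$$
\begin{aligned}
X_0&=\sum_cH_0^cf_c,\qquad X_1=\sum_c\big(H_1^cf_c+H_0^c\,zf_c'\big),\\
X_2&=\sum_c\Big(H_2^cf_c+\frac13H_1^c\,zf_c'+\frac16H_0^c\,z^2f_c''\Big)-\frac{\delta_{\lambda T}}{6}X_0 .
\end{aligned} \tag{A13}
$$

The sums contain $c=L$ for $\lambda=L$ and $c=g,h$ for $\lambda=T$.

**Singular terms.** At small $\xi$,

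$$
B_0=-2(L_r+\ln\xi)+o(1),\qquad B_1=\frac1{\xi^2}+\mathcal O(\ln\xi),\qquad B_2=\frac1{2\xi^4}-\frac{r^2}{8\xi^2}+\mathcal O(\ln\xi).
$$

For $c=L,g$, the nonintegrable parts of the kernels are

$$
H_0\to U,\qquad H_1\to\frac1{\xi^3}-\frac1{\xi^2}-\frac{4+r^2}{4\xi},\qquad H_2\to\frac2{3\xi^4}-\frac2{3\xi^3}+\frac{c_\lambda}{\xi^2}-\frac4{3\xi}-\frac{r^2}{6}U .
$$

For $c=h$ they are $0$, $1/(4\xi)$ and $U/6$.

Each $f_c$ is even about $z=\frac12$, so $f_c=f_c(\frac12)+\frac18\xi^2f_c''(\frac12)+\mathcal O(\xi^4)$. For $c=L,g$, the second derivative adds $-f_c''/(8\xi)$ to $X_1^{\rm s}$ and $f_c''U/24$ to $X_2^{\rm s}$. Using $\partial_z^2K_0(\kappa_zr)=Q^2r^2K_1(\zeta)/\zeta$ at $z=\frac12$, we obtain Eq. (15). The $\xi$ integral in Eq. (19) therefore converges. The result is at most logarithmic at small $r$ and falls exponentially at large $r$.

**The local current.** To obtain $\Delta$ we set $f_L=1$ and $\mathbf r=0$. In $2-2\epsilon$ dimensions $B_0\to\Lambda-2\ln\xi$, and the term $D_2$ in $n_L$ acquires the factor $T(1)/2=1-\epsilon$. The $B_0$ terms give

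$$
\int_{\alpha/y}^1d\xi\,\bar\xi\Big[y(1-\epsilon)+\frac1\xi\Big](\Lambda-2\ln\xi)=\Big(\frac y2-\ell_0-1\Big)\Lambda+y+\ell_0^2-2 .
$$

Adding the region $z>y$ and Eq. (8) leaves $-1-\ell$.

In the other terms of $H^L_{0,1,2}$ we put $B_1=1/\xi^2$ and $B_2=1/(2\xi^4)$. Without the inverse powers of $\alpha$, they integrate to

$$
\ell_0-\tfrac32,\qquad \ell_0+\tfrac12,\qquad \tfrac43\ell_0+\tfrac49,
$$

respectively. Including the region $z>y$, the total is $-4+s(\ell_0-\ell_1)+v^2(\frac43\ell+\frac89)$. Since $\ell_0-\ell_1=-2s+\mathcal O(s^3)$, its angular average is Eq. (17).
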